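\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\leb}{\operatorname{Leb}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\BC}{\mathcal{BC}}
\newcommand{\I}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Modulus of continuity of SRB measures and entropy]{A sharp modulus of continuity for SRB measures and their entropy in systems with Gibbs-Markov structures}
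\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider families of $C^{1+\alpha}$ diffeomorphisms with hyperbolic Gibbs-Markov structures whose return times have a common tail $T$. Without any matching between the structures of different maps, we show that the SRB measure and its entropy have modulus of continuity $T(c\log(1/\delta))$. This modulus is attained for every polynomial tail. As an application, the SRB measure and the entropy of H\'enon maps are H\"older continuous on the set of Benedicks-Carleson parameters.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

An invariant probability measure of a diffeomorphism is a \emph{hyperbolic SRB measure} if its Lyapunov exponents are nonzero, some of them positive, and its conditional measures on unstable manifolds are absolutely continuous. The ergodic components of such a measure are \emph{physical}: each describes the time averages of a set of orbits of positive volume \cite{PS}. Continuous dependence of this measure on the map is known as \emph{statistical stability} \cite{AV}. One may ask the same of its entropy, and in both cases one would like to know the modulus of continuity.

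For Axiom~A attractors the dependence is differentiable \cite{Ru}. It is H\"older for certain mostly contracting diffeomorphisms \cite{Do}, where the exponent can be arbitrarily small \cite{Zh}. For unimodal maps, the exponent $1/2$ was found, up to logarithms and on suitable parameter sets, in \cite{BBS}. Moduli of continuity are also available for piecewise expanding maps \cite{AE} and for some skew products \cite{Ga}. For attractors without a dominated splitting the results known to us are qualitative. The continuity of entropy and of Lyapunov exponents are related to each other in \cite{BCS,LTTY}; in particular, \cite[Proposition~1.10]{LTTY} gives conditions for a limit of SRB measures to be SRB.

The work closest to ours is that of Alves, Carvalho and Freitas \cite{ACF2}. They prove that the SRB measure and its entropy are continuous in families with Gibbs-Markov structures in the sense of Young \cite{Yo98}. Besides uniform constants and uniform tails, they require four conditions, (U$_1$)--(U$_4$), by which the leaves, the Cantor sets and the cylinders of nearby maps almost coincide. No rate is obtained.

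Here we remove these four conditions and determine the modulus of continuity in terms of the tail. In exchange, we ask that the returns be hyperbolic with uniform constants. The main application is to the H\'enon maps
\[
f_{a,b}(x,y)=(1-ax^2+y,\,bx),
\]
with $(a,b)$ in the positive measure set $\BC$ of Benedicks and Carleson \cite{BC}. Each of these maps has a unique SRB measure $\mu_{a,b}$ in its trapping region \cite{BY93}. Continuity of $\mu_{a,b}$ was proved in \cite{ACF1}, and continuity of its entropy in \cite{ACF2}. We show that both are H\"older.

\subsection{Gibbs-Markov structure}

Fix a compact subset $K$ of a Riemannian manifold $M$, a relatively compact neighborhood $U$ of $K$, and constants $0<\alpha\le1$, $L\ge2$. The case $K=U=M$ is allowed. We consider diffeomorphisms $f$ from $U$ onto $f(U)$ such that $f(K)\subset K$, $f$ is $L$-Lipschitz on $K$, and $Df$, $Df^{-1}$ are bounded by $L$ and $\alpha$-H\"older with constant $L$. All invariant measures are understood to be supported in $K$.

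Let $\Gamma^u$ and $\Gamma^s$ be measurable families of $C^1$ disks of complementary dimensions. Assume that the disks in each family are pairwise disjoint and that each $\gamma^u\in\Gamma^u$ meets each $\gamma^s\in\Gamma^s$ in exactly one point. Let $\Lambda$ be the set of these intersection points. We assume that the disks $\gamma^u$ lie in $K$ and that the sets $\gamma^s\cap\Lambda$ are compact. An \emph{$s$-subset} is the intersection of $\Lambda$ with a union of disks of $\Gamma^s$. Collapsing these disks gives a quotient $\bar\Lambda$, which we identify with $\gamma\cap\Lambda$ for any $\gamma\in\Gamma^u$.

We call $\Lambda$ a \emph{hyperbolic Gibbs-Markov structure} with constants $C_0\ge1$ and $0<\beta<1$ if (G$_1$)--(G$_4$) below hold.

\begin{itemize}
\item[(G$_1$)] \emph{Markov property.} There are disjoint $s$-subsets $\Upsilon_i$ and integers $R_i\ge1$ such that $f^{R_i}(\gamma^s(x))\subset\gamma^s(f^{R_i}x)$ for $x\in\Upsilon_i$. For each $\gamma\in\Gamma^u$, the map $f^{R_i}$ sends $\gamma\cap\Upsilon_i$ onto $\gamma'\cap\Lambda$ for some $\gamma'\in\Gamma^u$ with $\gamma'\subset f^{R_i}(\gamma)$.
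\end{itemize}
Put $R=R_i$ and $F=f^{R_i}$ on $\Upsilon_i$, and let $\bar F$ be the quotient of $F$. Let $s(x,y)$ be the least $k\ge0$ for which $\bar F^kx$ and $\bar F^ky$ lie in different sets $\bar\Upsilon_i$.
\begin{itemize}
\item[(G$_2$)] \emph{Contraction.} $\dist(f^nx,f^ny)\le C_0\beta^n$ for $x\in\Lambda$, $y\in\gamma^s(x)\cap\Lambda$ and $n\ge0$.
\item[(G$_3$)] \emph{Gibbs property.} There is a probability $\bar m$ on $\bar\Lambda$, carried by $\bigcup\bar\Upsilon_i$, whose copy on each $\gamma\in\Gamma^u$ is absolutely continuous with respect to $\leb_\gamma$. The Jacobian of $\bar F$ with respect to $\bar m$ satisfies
\[
|\log J\bar F(x)-\log J\bar F(y)|\le C_0\beta^{s(\bar Fx,\bar Fy)}\qquad\text{for }x,y\in\bar\Upsilon_i .
\]
\item[(G$_4$)] \emph{Hyperbolic returns.} The disks of $\Gamma^u$ have intrinsic diameter at most $C_0$ and meet those of $\Gamma^s$ at angles at least $1/C_0$. If $x\in\Lambda$ and $n=\sum_{j<k}R(F^jx)$ for some $k$, then
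\[
\|Df^n|T_x\gamma^s(x)\|\le C_0\beta^n,\qquad \|Df^{-n}|T_y\gamma^u(f^nx)\|\le C_0\beta^n\quad\text{for all }y\in\gamma^u(f^nx).
\]
\end{itemize}

\begin{remark}\label{rem:compare}
Conditions (G$_1$) and (G$_2$) are (P$_1$)(a,b) and (P$_2$) of \cite{ACF2}. By \cite[Lemma~2.1]{ACF2}, condition (G$_3$) follows from (P$_0$), (P$_1$), (P$_3$) and (P$_4$) there. Condition (G$_4$) is not assumed in \cite{ACF2}, so our hypotheses are not formally contained in theirs. It is an infinitesimal form of the contraction and backward contraction in Young's original definition. It concerns each map separately, and conditions of this kind are customary; see for instance \cite{CLP}.
\end{remark}

\subsection{Families with a uniform tail}

A \emph{tail} is a function $T=e^{-\psi}$, where $\psi\colon[0,\infty)\to[0,\infty)$ is continuous, concave and unbounded, with $\psi(0)=0$. Examples are $e^{-pt}$, $e^{-\sqrt t}$ and $(1+t)^{-p}$ for $p>0$.

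\begin{definition}
A set $\F$ of maps as above is a \emph{family with tail $T$} if each $f\in\F$ has a hyperbolic Gibbs-Markov structure, with $C_0$ and $\beta$ independent of $f$, such that
\begin{equation}\label{eq:tail}
\int_{\{R>t\}}R\,d\bar m\le C_0T(t)\qquad\text{for all }t\ge0 .
\end{equation}
\end{definition}

No relation between the structures of different maps is required, and no aperiodicity. Condition \eqref{eq:tail} quantifies the uniform integrability (U$_5$) of \cite{ACF2}, and every uniformly integrable family of return times satisfies it for some $T$ and $C_0$. Indeed, choose $0=t_0<t_1<\cdots$ with increasing gaps so that the left side is at most $e^{-k}$ at $t_k$ for $k\ge1$, and interpolate $\psi(t_k)=k$ linearly.

\subsection{Statement of results}

The structure of $f\in\F$ produces a hyperbolic SRB measure $\mu_f$; see Section~\ref{sec:lift}. We denote its entropy by $h_f$. We give $\F$ the $C^1$ distance $d$, and write $|\varphi|_\alpha$ for the $\alpha$-H\"older constant of a function $\varphi\colon K\to\R$.

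\begin{maintheorem}\label{thm:A}
Let $\F$ be a family with tail $T$. There are $C,c>0$ such that the inequalities
\begin{align}
\Big|\int\varphi\,d\mu_f-\int\varphi\,d\mu_g\Big|&\le C\Big(\|\varphi\|_\infty\,T\big(c\log\tfrac1\delta\big)+|\varphi|_\alpha\,\delta^c\Big),\label{eq:measure}\\
|h_f-h_g|&\le C\,T\big(c\log\tfrac1\delta\big),\label{eq:entropy}
\end{align}
where $\delta=d(f,g)\in(0,1)$ and $\varphi$ is any $\alpha$-H\"older function, hold in the following cases.
\begin{enumerate}
\item If $f_0\in\F$ has a unique hyperbolic SRB measure, they hold for all $f,g$ in some neighborhood of $f_0$ in $\F$.
\item Without any uniqueness assumption, $\F$ has a finite partition such that they hold whenever $f$ and $g$ belong to the same part.
\end{enumerate}
\end{maintheorem}

In particular, if every $f\in\F$ has a unique SRB measure, then $\F$ is statistically stable and $h_f$ is continuous. Exponential tails give H\"older continuity.

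\begin{maincorollary}\label{cor:B}
Every point of $\BC$ has a neighborhood in $\BC$ on which, for some $C,c>0$ and all Lipschitz $\varphi$,
\begin{align*}
\Big|\int\varphi\,d\mu_{a,b}-\int\varphi\,d\mu_{a',b'}\Big|&\le C\|\varphi\|_{\rm Lip}\,|(a,b)-(a',b')|^c,\\
|h_{\mu_{a,b}}-h_{\mu_{a',b'}}|&\le C\,|(a,b)-(a',b')|^c .
\end{align*}
\end{maincorollary}

To deduce this we take $\alpha=1$, a trapping region $K$ common to nearby parameters, and the structures of Benedicks and Young \cite{BY00}. The table shows where each property is established.

\begin{center}
\begin{tabular}{|l|l|}
\hline
(G$_1$), (G$_2$) & \cite[Proposition~A(1),(2)]{BY00}\\ \hline
(G$_3$) & \cite[Proposition~A(3), Sublemmas~8--11]{BY00} and Remark~\ref{rem:compare}\\ \hline
(G$_4$) & \cite[Proposition~A(2)]{BY00}, as explained below\\ \hline
\eqref{eq:tail}, $T$ exponential & \cite[Proposition~A(4)]{BY00}\\ \hline
uniform constants & \cite[Sections~6--8]{ACF1}, \cite[Section~1.3]{ACF2}\\ \hline
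\end{tabular}
\end{center}
\medskip

The measure $\leb_\gamma(\Lambda\cap\gamma)$ is locally bounded below in the parameter \cite[Section~6]{ACF1}, so the tail estimate can be normalized as in \eqref{eq:tail}. As for (G$_4$), the unstable curves are almost horizontal segments of bounded length, uniformly transverse to the stable curves. Proposition~A(2) of \cite{BY00} states that $f^{R_i}$ expands tangent vectors by at least $\lambda_1^{R_i}$ on the whole segment of $\gamma^u$ spanned by $\Upsilon_i$, where $\lambda_1>1$ is a constant of the Benedicks-Carleson construction. This gives the second inequality in (G$_4$). The first follows from the second, the bound on the angles and $|\det Df|=b<1$.

Our last result shows that the logarithm in Theorem~\ref{thm:A} cannot be removed, for either the measure or the entropy.

\begin{maintheorem}\label{thm:C}
For every $p>0$ there is a family $(f_t)_{0\le t\le1}$ with tail $T(s)=(1+s)^{-p}$ and $d(f_t,f_0)\le Ct$, in which every map has a unique hyperbolic SRB measure, such that
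\[
\int\varphi\,d\mu_{f_t}-\int\varphi\,d\mu_{f_0}\ge c\big(\log\tfrac1t\big)^{-p}
\qquad\text{and}\qquad
h_{f_0}-h_{f_t}\ge c\big(\log\tfrac1t\big)^{-p}
\]
for some smooth $\varphi$, some $c>0$ and all small $t>0$.
\end{maintheorem}

For exponential tails, no H\"older exponent works for all families (Remark~\ref{rem:exp}). We do not determine the best exponent for H\'enon maps, and we do not prove optimality for intermediate tails such as $e^{-\sqrt t}$.

Deriving stability from a rate of convergence to equilibrium is a familiar scheme; see \cite{Ga}. The difficulty is to find nearby initial measures for which that rate holds for $f$ and for $g$. In Section~\ref{sec:quotient} we show that, after a random delay, it holds for every bounded density that is H\"older along unstable manifolds. We use the regeneration technique of \cite{KKM} and the stationary delay of classical renewal theory. In Section~\ref{sec:stab} we construct two such densities, one for each map, which define measures at distance $\delta^c$. They are spread over whole unstable disks, and this is why the Cantor sets need not match.

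From now on $C$ and $c$ denote positive constants that depend only on $K$, $U$, $\alpha$, $L$, $C_0$, $\beta$ and $T$, and may change from line to line. By concavity of $\psi$, every decaying exponential is bounded by $CT(ct)$ for suitable $C,c$. The norm of a signed measure is its total variation.

\section{Quotient dynamics and convergence to equilibrium}\label{sec:quotient}

In this section $f\in\F$ is fixed.

\subsection{Lifting to the tower}\label{sec:lift}

Let $D=(C_0+1)/(1-\beta)$. Let $\D$ be the set of probabilities $\rho\bar m$ with $\rho>0$ and $|\log\rho(x)-\log\rho(y)|\le D\beta^{s(x,y)}$. Such densities lie between $e^{-D}$ and $e^D$.

If $\nu\in\D$, then by (G$_3$) the normalization of $\bar F_*(\nu|\bar\Upsilon_i)$ satisfies the same inequality with $\beta D+C_0=D-1$ in place of $D$. Put $\xi=e^{-D}/D$. The derivative of $t\mapsto\log(e^t-\xi)$ is at most $D/(D-1)$ for $t\ge-D$. Hence
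\begin{equation}\label{eq:split}
\bar F_*(\nu|\bar\Upsilon_i)=\nu(\bar\Upsilon_i)\big(\xi\bar m+(1-\xi)\nu_i\big)\qquad\text{with }\nu_i\in\D .
\end{equation}

The set $\D$ is convex, compact in $L^1(\bar m)$ and invariant under $\bar F_*$. It therefore contains an invariant measure $\bar\mu$, which is well known to be ergodic \cite{Yo98}. A point of the natural extension of $(\bar F,\bar\mu)$ is a pair $(\omega,\bar x)$, where $\omega=(\dots,i_{-2},i_{-1})$ is the past itinerary. The conditional measure given $\omega$ belongs to $\D$, being a limit of normalized images of $\bar\mu$ restricted to cylinders.

Let $\bar x_{-k}$ be the preimages of $\bar x$ along $\omega$. The compact sets $F^k(\gamma^s(\bar x_{-k})\cap\Lambda)$ are nested, and by (G$_2$) they shrink to a point $x\in\Lambda$. By (G$_1$), the disk $\gamma_\omega=\gamma^u(x)$ depends only on $\omega$.

Let $\Delta=\{(\omega,\bar x,l):0\le l<R(\bar x)\}$ be the tower over the natural extension, with its invertible map $f_\Delta$ and invariant probability $\mu_\Delta$. The map $\pi(\omega,\bar x,l)=f^l(x)$ satisfies $\pi\circ f_\Delta=f\circ\pi$, and we set $\mu_f=\pi_*\mu_\Delta$. Forgetting $\omega$ gives the quotient tower $(\bar\Delta,\bar f,\bar\mu_\Delta)$, whose level $0$ we identify with $\bar\Lambda$.

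For $z\in\Delta$ and $j\in\Z$, let $H_j(z)$ be the height of the column containing $f_\Delta^jz$. By \eqref{eq:tail} and invariance,
\begin{equation}\label{eq:height}
\mu_\Delta(H_j>t)\le CT(t).
\end{equation}
Suppose that $H_j>N+\eps'|j|$ for some $j$, where $0<\eps'<1$. Then the same holds either for $j=0$ or for a time at which the orbit is at the bottom or the top of a column. Therefore
\begin{equation}\label{eq:tempered}
\mu_\Delta\big(\exists j:\ H_j>N+\eps'|j|\big)\le CT(N)+2\sum_{j\ge1}\bar\mu(R>N+\eps'j)\le \frac C{\eps'}\,T(N).
\end{equation}

The tangent spaces to the disks at level $0$ generate an invariant splitting $E^u_j\oplus E^s_j$ along the orbit of $\pi(z)$. Let $Q=L^2/\beta$. Moving from the times $j\le j'$ to the bottoms of their columns and using (G$_4$), we get
\begin{equation}\label{eq:hyp}
\|Df^{j'-j}|E^s_j\|,\ \|Df^{j-j'}|E^u_{j'}\|\le CQ^{H_j+H_{j'}}\beta^{j'-j},\qquad \angle(E^u_j,E^s_j)\ge cQ^{-H_j}.
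\end{equation}
By \eqref{eq:tempered}, $H_j=o(|j|)$ almost surely. Thus $\mu_f$ is hyperbolic. Also, by (G$_4$), almost every $\gamma_\omega$ shrinks exponentially under backward iteration, so it lies in a Pesin unstable manifold of the same dimension. By (G$_3$), $\mu_f$ is an SRB measure.

\subsection{Regeneration}

\begin{lemma}\label{lem:regen}
For each $\nu\in\D$ there are a random integer $\tau\ge1$ with $\EE(\tau-t)^+\le CT(ct)$ for all $t\ge0$, and positive measures $d_n$ of mass $\PP(\tau>n)$, such that
\begin{equation}\label{eq:renewal}
\bar f^n_*\nu=\sum_{j=1}^n\PP(\tau=j)\,\bar f^{n-j}_*\bar m+d_n\qquad\text{for all }n\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Choose $i_1$ with probability $\nu(\bar\Upsilon_{i_1})$. Then choose $i_2$ with probability $\nu_{i_1}(\bar\Upsilon_{i_2})$, where $\nu_{i_1}$ is given by \eqref{eq:split}, and continue in this way. Let $X_k=R_{i_k}$ and $S_k=X_1+\dots+X_k$. Let $k^*$ be independent of these choices, with $\PP(k^*=k)=\xi(1-\xi)^{k-1}$, and put $\tau=S_{k^*}$.

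Iterating \eqref{eq:split} gives a decomposition $\nu=\sum_w\nu^w$ over finite words. For $w$ of length $k$, the measure $\nu^w$ is carried by the cylinder of $w$, and
\[
\bar F^k_*\nu^w=\PP\big(k^*=k,\ (i_1,\dots,i_k)=w\big)\,\bar m .
\]
This proves \eqref{eq:renewal}, where $d_n$ collects the words of total return time greater than $n$.

To estimate $\tau$ we use a truncation of Fuk-Nagaev type. Conditionally on the earlier choices, the law of $X_k$ is at most $e^D$ times the law of $R$ under $\bar m$. By \eqref{eq:tail}, the conditional expectation of $e^{\eta\psi(X_k)}$ is at most $1+C\eta$ for $0<\eta\le1/2$. If $X_k\le\eta t$, concavity gives $X_k\psi(\eta t)/t\le\eta\psi(X_k)$. We apply Markov's inequality to $\exp(S_k\psi(\eta t)/t)$ on the event that $X_i\le\eta t$ for all $i\le k$, and a union bound on its complement. This gives
\[
\PP(S_k>t)\le\big(Ck+(1+C\eta)^k\big)T(\eta t).
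\]
Since $(S_k-t)^+\le\sum_{i\le k}X_i\big(\I_{\{X_i>t/2\}}+\I_{\{S_{i-1}>t/2\}}\big)$, it follows that
\[
\EE(S_k-t)^+\le Ck\big(k+(1+C\eta)^k\big)T(\eta t/2).
\]
Fix $\eta$ with $(1-\xi)(1+C\eta)<1$ and sum against the law of $k^*$.
\end{proof}

Let $\tau_0$ be the variable given by Lemma~\ref{lem:regen} for $\nu=\bar m$. Define the \emph{delay} $\zeta=\zeta_f$ as a random integer with $\PP(\zeta=j)=\PP(\tau_0>j)/\EE\tau_0$ for $j\ge0$. By the lemma,
\begin{equation}\label{eq:delay}
\PP(\zeta>t)\le CT(ct).
\end{equation}

\begin{lemma}\label{lem:delay}
There is a probability $\nu_\infty$ on $\bar\Delta$ such that
$\|\EE\,\bar f_*^{(n-\zeta)^+}\nu-\nu_\infty\|\le CT(cn)$
for all $\nu\in\D$ and $n\ge0$.
\end{lemma}

\begin{proof}
Write $a_n=\bar f^n_*\bar m$, and let $d_n$ be the remainders in \eqref{eq:renewal} for $\nu=\bar m$. Summing \eqref{eq:renewal} over the times $0,\dots,n$ gives
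\[
\sum_{j=0}^n\PP(\tau_0>j)\,a_{n-j}=\sum_{j=0}^nd_j .
\]
Hence the probability $\nu_\infty=(\EE\tau_0)^{-1}\sum_{j\ge0}d_j$ satisfies $\|\EE a_{(n-\zeta)^+}-\nu_\infty\|\le2\PP(\zeta>n)$.

For a general $\nu$, take its variable $\tau$ independent of $\zeta$. By \eqref{eq:renewal}, we have $\|\bar f^n_*\nu-\EE a_{(n-\tau)^+}\|\le2\PP(\tau>n)$. Comparing both $\EE\,\bar f_*^{(n-\zeta)^+}\nu$ and $\nu_\infty$ with $\EE a_{(n-\tau-\zeta)^+}$, we see that their distance is at most $4\PP(\tau+\zeta>n)\le CT(cn)$.
\end{proof}

\subsection{Densities regular along unstable manifolds}

Let $d^u$ be the intrinsic distance on unstable manifolds. A probability density $\varrho$ with respect to $\mu_f$ is \emph{$A$-regular} if $\varrho\le A$ and $|\varrho(y)-\varrho(y')|\le A\,d^u(y,y')^\alpha$ on the unstable manifold of $\mu_f$-almost every point. No regularity is required in transverse directions.

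\begin{proposition}\label{prop:mixing}
If $\varrho$ is $A$-regular, then for all $n\ge0$ and all $\alpha$-H\"older $\varphi$,
\[
\Big|\EE\int\varphi\circ f^{(n-\zeta)^+}\varrho\,d\mu_f-\int\varphi\,d\mu_f\Big|\le CA\big(\|\varphi\|_\infty T(cn)+|\varphi|_\alpha e^{-cn}\big).
\]
\end{proposition}

\begin{proof}
Let $k=\lfloor n/5\rfloor$, which we may assume positive. Partition $\Delta$ into pieces by fixing the past $\omega$, the level $l$, and the future itinerary up to the first time $s\ge k$ at which the orbit is at level $0$. The conditional measure of $\mu_\Delta$ on a piece, pushed forward $s$ times and projected to $\bar\Delta$, belongs to $\D$.

The image of a piece under $\pi$ lies in $f^{-s}(\gamma')$ for some $\gamma'\in\Gamma^u$. This disk is contained in $f^l(\gamma_\omega)$, and by (G$_4$) its intrinsic diameter is at most $C_0^2L^l\beta^k$. Fix $\eps'>0$ with $L^{\eps'}\le\beta^{-1/2}$. If $l\le\eps'k$, then $\varrho\circ\pi$ oscillates by at most $CA\beta^{\alpha k/2}$ on the piece. The pieces with $l>\eps'k$ or $s>2k$ lie in $\{H_0>\eps'k\}\cup\{H_k>k\}$, which has measure at most $CT(ck)$.

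Discard the latter pieces, and replace $\varrho\circ\pi$ by its mean on each of the others. We find that the projection $\bar\nu$ of $(\varrho\circ\pi)\mu_\Delta$ to $\bar\Delta$ is within $CAT(ck)$ of an average of probabilities $\nu'$, each satisfying $\bar f^s_*\nu'\in\D$ for some $s\le2k$. If $m\ge4k$ and $\zeta\le2k$, then $(m-\zeta)^+=s+(m-s-\zeta)^+$. So Lemma~\ref{lem:delay} and \eqref{eq:delay} give
\begin{equation}\label{eq:tv}
\big\|\EE\,\bar f_*^{(m-\zeta)^+}\bar\nu-\nu_\infty\big\|\le CAT(ck)\qquad\text{for }m\ge4k .
\end{equation}
Taking $\varrho=1$ and letting $k\to\infty$ shows that $\nu_\infty=\bar\mu_\Delta$.

Finally, fix $\hat\gamma\in\Gamma^u$, let $\hat x\in\hat\gamma$ represent $\bar x$, and put $\varphi_k(\bar x,l)=\varphi(f^{l+k}\hat x)$. By (G$_2$), the lift of $\varphi_k$ to $\Delta$ differs from $\varphi\circ f^k\circ\pi$ by at most $C|\varphi|_\alpha\beta^{\alpha k}$. Integrate $\varphi_k$ against the measures in \eqref{eq:tv} with $m=n-k$. Since $(n-\zeta)^+=k+(m-\zeta)^+$ outside an event of probability at most $CT(cn)$, the result follows.
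\end{proof}

\section{Statistical stability}\label{sec:stab}

\subsection{Pesin blocks}

Define $\chi$ by $e^{-4\chi}=\beta$, and put $\eps=\alpha\chi/20$. Let $P_f(\ell)$ be the set of points whose full orbit stays in $K$ and carries an invariant splitting $E^u_j\oplus E^s_j$ such that, for $j\in\Z$ and $k\ge0$,
\[
\|Df^k|E^s_j\|,\ \|Df^{-k}|E^u_j\|\le\ell e^{\eps|j|}e^{-2\chi k},\qquad\angle(E^u_j,E^s_j)\ge\ell^{-1}e^{-\eps|j|}.
\]
The splitting is unique, and these conditions are closed. Thus, if $f_n\to f_0$ in $\F$ and $x_n\in P_{f_n}(\ell)$ converges to $x$, then $x\in P_{f_0}(\ell)$ and $E^u(x_n)\to E^u(x)$. By \eqref{eq:hyp} and \eqref{eq:tempered}, with $\eps'$ chosen so that $Q^{2\eps'}\le e^\eps$,
\begin{equation}\label{eq:tight}
\inf_{f\in\F}\mu_f(P_f(\ell))\to1\qquad\text{as }\ell\to\infty .
\end{equation}

We use two standard facts. Here $J^uf$ is the Jacobian of $f$ along unstable manifolds, and constants with index $\ell$ are independent of $f\in\F$.

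\begin{itemize}
\item[(a)] \emph{Unstable manifold theorem} \cite[Chapters 7 and 8]{BP}. Each $x\in P_f(\ell)$ has a local unstable manifold. In normal coordinates it is the graph of a function of $C^{1+\alpha}$ norm at most $C_\ell$ over a ball of radius $r_\ell$ in $E^u(x)$. For $y,y'$ in it, $\dist(f^{-k}y,f^{-k}y')\le C_\ell e^{-\chi k/2}\dist(y,y')$ and
\[
\sum_{k\ge1}|\log J^uf(f^{-k}y)-\log J^uf(f^{-k}y')|\le C_\ell\dist(y,y')^\alpha .
\]
\item[(b)] \emph{Density formula} \cite[Corollary~6.1.4]{LY}; see \cite{Br} for the $C^{1+\alpha}$ case. The conditional measures of an SRB measure on a measurable family of disjoint local unstable manifolds have positive densities $\rho$ on the whole of almost every disk, and $\rho(y)/\rho(y')=\prod_{k\ge1}J^uf(f^{-k}y')/J^uf(f^{-k}y)$.
\end{itemize}

Let $O$ be an open ball in the Grassmann bundle of $M$, with center $(x_0,E_0)$ and radius small in terms of $\ell$. Put
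\[
P_f(O)=\{x\in P_f(\ell):(x,E^u(x))\in O\}.
\]
In normal coordinates at $x_0$, the local unstable manifolds of the points of $P_f(O)$ contain graphs of small slope over a fixed open ball of $E_0$, whose radius depends only on $\ell$. We call these graphs \emph{$f$-plaques}. Two $f$-plaques that meet are open subsets of the same unstable manifold, so they coincide. If $Y_f$ is their union, then (a) and (b) give
\begin{equation}\label{eq:plaques}
\mu_f|Y_f=\int\mu_V\,d\mathsf P_f(V),\qquad \mu_V=\rho_V\leb_V,\qquad\|\log\rho_V\|_{C^\alpha}\le C_\ell ,
\end{equation}
where each $\mu_V$ is a probability and $\mathsf P_f$ has mass $\mu_f(Y_f)$.

Let $\hat\mu_f^\ell$ be the image of $\mu_f|P_f(\ell)$ under $x\mapsto(x,E^u(x))$.

\begin{lemma}\label{lem:limit}
If $f_n\to f_0$ in $\F$ and $\mu_{f_n}\to\mu$, then $\mu$ is a hyperbolic SRB measure of $f_0$. Every accumulation point of $\hat\mu^\ell_{f_n}$ is bounded above by the image $\hat\mu$ of $\mu$ under $x\mapsto(x,E^u(x))$.
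\end{lemma}

\begin{proof}
The measure $\mu$ is $f_0$-invariant. Pass to a subsequence along which the unstable dimension $u$ is constant and $\hat\mu_{f_n}^\ell$ converges for every integer $\ell$. By the closedness noted above, the limit is the lift of a measure $\mu^\ell\le\mu$ carried by $P_{f_0}(\ell)$. By \eqref{eq:tight}, $\|\mu-\mu^\ell\|\to0$. So $\mu$ is hyperbolic with unstable dimension $u$, and the second assertion holds.

Cover the Grassmann bundle over $K$ by finitely many small balls. By \eqref{eq:plaques}, $\mu_{f_n}|P_{f_n}(\ell)\le C_\ell\int\leb_V\,d\mathsf P_n(V)$, where the measures $\mathsf P_n$ have bounded mass and are carried by a $C^1$-compact set of disks. Passing to the limit gives $\mu^\ell\le C_\ell\int\leb_V\,d\mathsf P(V)$, where the disks $V$ have dimension $u$ and shrink exponentially under $f_0^{-k}$.

Let $Z$ be a Borel set of Lyapunov regular points with unstable dimension $u$ that meets each unstable manifold in a Lebesgue null set. A disk $V$ that meets $Z$ lies in one of these manifolds, so $\leb_V(Z)=0$. Hence $\mu^\ell(Z)=0$ for all $\ell$, and $\mu(Z)=0$. This is equivalent to the absolute continuity of the conditional measures of $\mu$.
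\end{proof}

\subsection{Linked maps}

Fix $\ell$ such that $\mu_f(P_f(\ell))\ge3/4$ for all $f\in\F$. Let $\eps_0>0$ be a small constant, to be chosen in the proof of Proposition~\ref{prop:pair}. Cover the Grassmann bundle over $K$ by $N_0$ open balls of radius $\eps_0$, and put $\kappa=1/(3N_0)$. We say that $f,g\in\F$ are \emph{linked} if one of these balls $O$ satisfies $\mu_f(P_f(O))\ge\kappa$ and $\mu_g(P_g(O))\ge\kappa$. Linked maps have the same unstable dimension.

\begin{lemma}\label{lem:link}
The family $\F$ has a partition into at most $N_0$ sets of pairwise linked maps. If $f_0\in\F$ has a unique hyperbolic SRB measure, then any two maps of $\F$ close enough to $f_0$ are linked.
\end{lemma}

\begin{proof}
Every $f$ satisfies $\mu_f(P_f(O))\ge\kappa$ for at least one ball $O$, which gives the partition.

Suppose that $f_n,g_n\to f_0$ and that $f_n,g_n$ are never linked. By Lemma~\ref{lem:limit} and uniqueness, both sequences of SRB measures converge to $\mu_{f_0}$. Along a subsequence, $\hat\mu^\ell_{f_n}$ and $\hat\mu^\ell_{g_n}$ converge to measures of mass at least $3/4$, both bounded above by the same probability $\hat\mu$. Their minimum has mass at least $1/2$, so it gives mass at least $1/(2N_0)>\kappa$ to one of the open balls. Then $f_n$ and $g_n$ are linked for some large $n$, a contradiction.
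\end{proof}

It remains to prove \eqref{eq:measure} and \eqref{eq:entropy} for linked maps. By enlarging $C$, we may assume that $\delta=d(f,g)$ is as small as we wish.

\subsection{Two nearby regular measures}

\begin{proposition}\label{prop:pair}
There are $A,c>0$ such that, if $f$ and $g$ are linked and $\delta$ is small, then there are $A$-regular densities $\varrho_f$, $\varrho_g$ and a coupling of $\varrho_f\mu_f$ with $\varrho_g\mu_g$ carried by pairs of points at distance at most $A\delta^c$.
\end{proposition}

\begin{proof}
Let $O$ be a ball linking $f$ and $g$, and put $\theta=e^{-\chi/4}$. We shall choose small constants $\eta$, $\eps_1$, $r$, $\eps_0$, in this order. Constants denoted $C_1$ do not depend on $\eps_1$, $r$ or $\eps_0$.

\smallskip
\emph{Step 1: a set of orbit segments of $g$.} Let $q=\lceil2/\kappa\rceil$ and $N=\lfloor\log(1/\delta)/(2\chi q)\rfloor$. By the Cauchy-Schwarz inequality, two of the sets $g^{-iN}P_g(O)$, $0\le i<q$, intersect in $\mu_g$-measure at least $\kappa^2/2$. So there is $n$ with
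\begin{equation}\label{eq:n}
c\log\tfrac1\delta\le n\le\tfrac1{2\chi}\log\tfrac1\delta
\end{equation}
and $\mu_g(P_g(O)\cap g^{-n}P_g(O))\ge\kappa^2/2$. By \eqref{eq:plaques}, there is a $g$-plaque $V_0$ such that
\[
E=V_0\cap P_g(O)\cap g^{-n}P_g(O)\qquad\text{satisfies}\qquad\leb_{V_0}(E)\ge c .
\]

\smallskip
\emph{Step 2: charts.} Let $x\in E$. For $0\le j\le n$ put $x_j=g^jx$ and $m_j=\min\{j,n-j\}$. Define $|v|^2=\sum_{k\ge0}e^{2\chi k}\|Dg^kv\|^2$ on $E^s(x_j)$. Use the same formula with $g^{-k}$ on $E^u(x_j)$, and the maximum of the two norms on $T_{x_j}M$. Since both $x_0$ and $x_n$ belong to $P_g(\ell)$,
\begin{equation}\label{eq:norms}
\tfrac12\|v\|\le|v|\le C_1e^{2\eps m_j}\|v\|.
\end{equation}
Identify $T_{x_j}M$ with $\R^u\times\R^{\dim M-u}$ isometrically for this norm, measurably in $x$. On the unit ball $B=B^u\times B^s$ define
\[
\Psi_j(v)=\exp_{x_j}(r_jv),\qquad r_j=re^{-2\eps m_j/\alpha}.
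\]
Write $f_j=\Psi_{j+1}^{-1}\circ f\circ\Psi_j$, and define $g_j$ likewise. Then $g_j(0)=0$, and $Dg_j(0)$ is block diagonal, with blocks satisfying $\|(L_j^u)^{-1}\|,\|L_j^s\|\le\theta^2$. By \eqref{eq:norms}, the derivatives $Df_j$ and $Dg_j$ are $\alpha$-H\"older with constant $C_1r^\alpha\le\eta$. By \eqref{eq:n}, for small $\delta$,
\[
\|f_j-g_j\|_{C^1}\le Ce^{\chi n}\delta\le\theta^n\le\eta .
\]
Everything below that is said about $f$ also holds with $g$ in its place, for the same $n$, $E$ and charts.

Let $(v_j)$ and $(v_j')$ be orbits of $(f_j)$ and $(g_j)$ that stay in $B$ for $0\le j\le n$, and let $w_j=v_j-v_j'$. We claim that
\begin{equation}\label{eq:shadow}
|w_j|\le C_1b_j,\qquad\text{where }b_j=\theta^j|w_0^s|+\theta^{n-j}|w_n^u|+\theta^n .
\end{equation}
Indeed,
\[
|w^s_{j+1}|\le(\theta^2+\eta)|w_j|+\theta^n,\qquad|w_j^u|\le\theta^2|w_{j+1}|+\eta|w_j|+\theta^n,\qquad b_{j\pm1}\le b_j/\theta .
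\]
Consider an index at which $|w_j|/b_j$ attains its maximum $M_0$, and the larger component of $w_j$. If that component is $w_0^s$ or $w_n^u$, then $M_0\le1$. Otherwise $M_0\le(\theta+\eta/\theta)M_0+1$. This proves \eqref{eq:shadow} for small $\eta$.

\smallskip
\emph{Step 3: images of plaques.} Let $V$ be an $f$-plaque. It passes within $C_1\eps_0$ of $x$, with tangent space within $C_1\eps_0$ of $E^u(x)$. Choose $r$ small in terms of $\eps_1$, and then $\eps_0$ small in terms of $r$. By (a), $\Psi_0^{-1}(V)$ is then the graph of a function $G_0\colon B^u\to B^s$ with $\|G_0\|_{C^1}\le\eps_1$ and $|DG_0|_\alpha\le1$.

Write $Df_j=(A_{ik})$ in blocks. It sends the graph of a linear map $S$ with $\|S\|\le1$ to the graph of $(A_{21}+A_{22}S)(A_{11}+A_{12}S)^{-1}$. For small $\eta$ we have $\|(A_{11}+A_{12}S)^{-1}\|\le\theta$. Moreover, the new slope has norm at most $1$, is $\theta$-Lipschitz in $S$, and is Lipschitz in $Df_j$. The graph transform therefore produces functions $G_j\colon B^u\to B^s$ with
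\[
\|DG_j\|\le1,\qquad|DG_{j+1}|_\alpha\le\theta|DG_j|_\alpha+C_1 .
\]
Let $D_{V,x}$ be the set of $y\in V$ with $f^jy\in\Psi_j(B)$ for $0\le j\le n$. In the charts, $f^j(D_{V,x})$ lies in the graph of $G_j$, and $f^n(D_{V,x})$ is the whole graph of $G_n$. Two orbits starting in $D_{V,x}$ satisfy $|v_j-v_j'|\le\theta^{n-j}|v_n-v_n'|$.

Parametrize these orbits by $t=v_n^u\in B^u$. The Jacobian of $v_0^u\mapsto t$ is
\[
\mathcal J(t)=\prod_{j<n}|\det(A_{11}+A_{12}DG_j)|,
\]
with the $j$-th factor evaluated at $v_j$. The preceding estimates give $|\log\mathcal J|_\alpha\le C_1$. The logarithm of the $j$-th factor differs from $\log|\det L_j^u|$ by at most $C_1(|v_j|^\alpha+\theta^n)$. By \eqref{eq:shadow} with $v_j'=0$, these errors have a bounded sum. Thus
\begin{equation}\label{eq:dist}
C_1^{-1}J_x\le\mathcal J(t)\le C_1J_x,\qquad\text{where }J_x=\prod_{j<n}|\det L_j^u| .
\end{equation}
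The charts at times $0$ and $n$ have bounded distortion. So the Riemannian Jacobian of $f^n$ on $D_{V,x}$ is comparable to $J_x$, and $\leb_V(D_{V,x})\le C/J_x$.

\smallskip
\emph{Step 4: the densities.} Fix a smooth probability density $b$ on $B^u$ supported in $\{|t|<\eps_1\}$, where $\eps_1<1/2$. Let $\sigma_{V,x}$ be the image of $b(t)\,dt$ under $t\mapsto\Psi_n(t,G_n(t))$. Its density with respect to $f^n_*\mu_V$ is $b(t)\mathcal J(t)$ divided by the density of $\mu_V$ in the coordinate $v_0^u$.

The disks $f^n(D_{V,x})$ are disjoint for different $V$. So these densities together define a function $k_x$ on $M$, which we set equal to zero off the disks. By \eqref{eq:plaques} and \eqref{eq:dist}, and because $b$ vanishes for $|t|\ge1/2$,
\begin{equation}\label{eq:kx}
k_x\le CJ_x,\qquad|k_x(z)-k_x(z')|\le CJ_x\,d^u(z,z')^\alpha
\end{equation}
along unstable manifolds. Define
\[
\varrho_f=\frac1{\leb_{V_0}(E)\,\mu_f(Y_f)}\int_Ek_x\,d\leb_{V_0}(x).
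\]
By invariance, $\mu_f|f^n(Y_f)=\int f^n_*\mu_V\,d\mathsf P_f(V)$. Hence $\varrho_f\mu_f$ is the average of the probabilities $\sigma_{V,x}$ over $x\in E$ and over the plaques $V$. The normalizing factor is bounded, since $\mu_f(Y_f)\ge\kappa$. In view of \eqref{eq:kx}, the regularity of $\varrho_f$ follows once we show that, for every $z$,
\begin{equation}\label{eq:mult}
\int_EJ_x\,\I_{\{k_x(z)\ne0\}}\,d\leb_{V_0}(x)\le C .
\end{equation}

Suppose that $k_x(z)\ne0$ and $k_{x'}(z)\ne0$. Let $y=f^{-n}z$, and let $V$ be its plaque. Both $J_x$ and $J_{x'}$ are comparable to the Jacobian of $f^n|V$ at $y$, and therefore to each other. In the charts of $x$, the orbit of $y$ has $|v_0^s|\le\eps_1$ and $|v_n^u|\le\eps_1$. By \eqref{eq:shadow}, $|v_j|\le C_1\eps_1\theta^{m_j}$ for small $\delta$. The same holds in the charts of $x'$, so
\[
\dist(g^jx,g^jx')\le C_1r_j\eps_1\theta^{m_j}.
\]
By \eqref{eq:norms}, the coordinates of $g^jx'$ in the $j$-th chart of $x$ have norm at most $C_1\eps_1(e^{2\eps}\theta)^{m_j}\le C_1\eps_1$. We choose $\eps_1$ so that this is less than $1$. Then $x'$ belongs to the set $D_{V_0,x}$ defined with the map $g$, whose measure is at most $C/J_x$. This proves \eqref{eq:mult}.

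\smallskip
\emph{Step 5: the coupling.} Construct $\varrho_g$ in the same way from the $g$-plaques. Couple the two measures by using the same $x$ and the same $t$, and independent plaques. The two resulting points are the ends of orbits in $B$ with $w_n^u=0$. By \eqref{eq:shadow} and \eqref{eq:n}, their distance is at most $C\theta^n\le A\delta^c$.
\end{proof}

\subsection{Continuity of the SRB measures}

We now prove \eqref{eq:measure} for linked $f$ and $g$. For $z,z'\in K$ we have $\dist(f^mz,g^mz')\le L^m(\dist(z,z')+\delta)$. Let $n=\lfloor c'\log(1/\delta)\rfloor$ with $c'>0$ small enough. By Proposition~\ref{prop:pair},
\begin{equation}\label{eq:finite}
\Big|\int\varphi\circ f^m\,\varrho_f\,d\mu_f-\int\varphi\circ g^m\,\varrho_g\,d\mu_g\Big|\le C|\varphi|_\alpha\delta^c\qquad\text{for }0\le m\le n .
\end{equation}

Take the delays $\zeta_f$ and $\zeta_g$ independent, and put $m=(n-\zeta_f-\zeta_g)^+$. Condition on $\zeta_g$ and apply Proposition~\ref{prop:mixing} at time $n-\zeta_g$ when $\zeta_g\le n/2$. By \eqref{eq:delay}, the remaining event has probability at most $CT(cn)$. Hence
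\[
\Big|\EE\int\varphi\circ f^m\,\varrho_f\,d\mu_f-\int\varphi\,d\mu_f\Big|\le C\big(\|\varphi\|_\infty T(cn)+|\varphi|_\alpha e^{-cn}\big).
\]
Conditioning on $\zeta_f$ instead gives the same estimate for $g$, with the same random time $m$. Together with \eqref{eq:finite}, these estimates prove \eqref{eq:measure}.

\section{Entropy continuity}

By the entropy formula for SRB measures \cite{LS}, we have $h_f=\int\log J^uf\,d\mu_f$. The integrand need not be continuous, so we replace it by H\"older functions. The separation of $\|\varphi\|_\infty$ from $|\varphi|_\alpha$ in \eqref{eq:measure} lets us do this without losing the rate.

\subsection{Approximation of the unstable Jacobian}

Let $u$ be the unstable dimension of $\mu_f$. For $x\in K$ define
\[
\Phi_k^f(x)=\log\|{\wedge^u}Df^{k+1}(x)\|-\log\|{\wedge^u}Df^k(x)\| .
\]

\begin{lemma}\label{lem:approx}
$\big|h_f-\int\Phi_k^f\,d\mu_f\big|\le CT(ck)$ for all $k\ge0$.
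\end{lemma}

\begin{proof}
Both $|\Phi_k^f|$ and $|\log J^uf|$ are at most $u\log L$. By \eqref{eq:height} and invariance, it suffices to find $\eps'>0$ such that, for large $k$,
\begin{equation}\label{eq:approx}
|\Phi_k^f(x)-\log J^uf(f^kx)|\le C\beta^k\qquad\text{if }x=\pi(z)\text{ and }H_0(z),H_k(z)\le\eps'k .
\end{equation}

Decompose $\wedge^uT_xM=\bigoplus_{i\ge0}\wedge^{u-i}E^u_0\otimes\wedge^iE^s_0$. Write $\wedge^uDf^k(x)=A_k+B_k$, where $A_k$ vanishes on the summands with $i\ge1$ and $B_k$ vanishes on the line $\wedge^uE^u_0$. Let $J_k=|\det Df^k|E^u_0|$. The operator $A_k$ has image $\wedge^uE^u_k$ and norm at least $J_k$. On the $i$-th summand, the norm of $B_k$ is at most
\[
J_k\big(\|Df^k|E^s_0\|\,\|Df^{-k}|E^u_k\|\big)^i,
\]
up to a constant and a fixed negative power of $\angle(E^u_0,E^s_0)$. By \eqref{eq:hyp},
\[
\|B_k\|\le CQ^{C\eps'k}\beta^{2k}J_k\le C\beta^k\|A_k\|
\]
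if $\eps'$ is small. Since $A_k$ has rank one, $\|{\wedge^u}Df(f^kx)A_k\|=J^uf(f^kx)\|A_k\|$. This gives \eqref{eq:approx}.
\end{proof}

\subsection{Comparison of the entropies}

Let $f$ and $g$ be linked, so that $u$ is the same for both. By the chain rule and the bound $\|{\wedge^u}Df^k\|\ge L^{-uk}$, for $k\ge1$ we have
\[
\|\Phi_k^f\|_\infty\le C,\qquad|\Phi_k^f|_\alpha\le C^k,\qquad\|\Phi_k^f-\Phi_k^g\|_\infty\le C^k\delta^\alpha .
\]
Lemma~\ref{lem:approx}, together with \eqref{eq:measure} for $\varphi=\Phi_k^f$, yields
\[
|h_f-h_g|\le CT(ck)+CT\big(c\log\tfrac1\delta\big)+C^k\delta^c .
\]
Take $k=\lfloor c'\log(1/\delta)\rfloor$, with $c'$ so small that $C^k\le\delta^{-c/2}$. This gives \eqref{eq:entropy}. By Lemma~\ref{lem:link}, the proof of Theorem~\ref{thm:A} is complete.

\section{Optimality}

We prove Theorem~\ref{thm:C} with a skew product over an intermittent solenoid of the kind studied in \cite{AP}. Compare also the skew products in \cite{Zh}. A fiber that contracts on average is expanded while the base stays near a neutral point. An excursion of length about $\log(1/t)$ then turns a perturbation of size $t$ into one of size $1$. In this section constants may depend on $p$, but not on $t$.

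\subsection{The base dynamics}

Let $\alpha=1/(1+p)$ and $\TT=\R/\Z$. Let $S\colon\TT\to\TT$ be a covering of degree two with $S(x)=x+x|x|^\alpha$ near $0$, which is $C^2$ with $S'>1$ away from $0$. Let $J$ be the open arc that is bounded by the orbit of period two and does not contain $0$.

We use the following standard facts; see \cite[Section~6]{Yo99}. The first return map $G$ to $J$ has full branches, bounded distortion and $G'\ge\lambda>1$. Its return time $r$ satisfies $\leb(r>n)\asymp n^{-1-p}$. The map $S$ has an ergodic invariant probability $\nu$ equivalent to Lebesgue measure. For each neighborhood $W$ of $0$,
\begin{equation}\label{eq:linger}
\nu\{x:S^jx\in W\text{ for }0\le j\le n\}\ge cn^{-p}.
\end{equation}

Let $(r_i)_{i\in\Z}$ be the stationary sequence of return times in the natural extension of $G$. Fix a large $B$. We call $k\in\Z$ a \emph{cut} if
\[
r_k+\dots+r_{k+m-1}\le Bm\quad\text{and}\quad r_{k-1}+\dots+r_{k-m}\le Bm\qquad\text{for all }m\ge1 .
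\]
A future or a past itinerary is \emph{admissible} if it satisfies the corresponding half of this condition at $k=0$.

\begin{lemma}\label{lem:cuts}
If $B$ is large, then $\PP(\text{there is no cut in }[1,n])\le Cn^{-p}$.
\end{lemma}

\begin{proof}
If there is no such cut, then every integer in $[1,n]$ is an endpoint of an interval $[i,i']$ with $r_i+\dots+r_{i'-1}>B(i'-i)$. Either one of these intervals is longer than $n$, or they all lie in $[-n,2n]$. In the second case some disjoint subfamily has total length at least $n/4$. In both cases $\sum_{|i|\le2m}r_i>Bm/4$ for some $m\ge n$.

By bounded distortion, the $r_i$ are stochastically dominated by independent copies of a variable with tail $O(s^{-1-p})$. By the Fuk-Nagaev inequality \cite{Na}, a sum of $m$ such copies exceeds twice its mean with probability $O(m^{-p})$. Sum this bound over dyadic $m\ge n$.
\end{proof}

\subsection{The family and its structure}

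For $|y|\le3$, the map $\phi_y(s)=s/2+(y/100)\sin\pi s$ is a diffeomorphism $\R/2\Z\to\TT$ with $0.4\le\phi_y'\le0.6$. Let $E_y=\phi_y^{-1}\bmod1$. This is an expanding circle map of degree two. It preserves Lebesgue measure, because $\phi_y'(s)+\phi_y'(s+1)=1$.

Choose $b\in(1,2)$ with $b^B<\lambda$. Choose a smooth $A\colon\TT\to(0,b]$ that equals $b$ near $0$ and is at most $b^{-B}/2$ on $J$. Let $\mathbb D$ be the closed unit bidisk in $\mathbb C^2$. On $K=\TT^2\times[-3,3]\times\mathbb D$ define
\[
f_t(x,w,y,z)=\Big(Sx,\ E_y(w),\ A(x)\tanh y+t,\ \kappa_0z+\tfrac12\big(e^{2\pi ix},e^{2\pi iw}\big)\Big).
\]
For small $\kappa_0>0$ these are embeddings of $K$ into its interior, with uniform $C^{1+\alpha}$ bounds, and $d(f_t,f_0)\le Ct$. Indices on $x,w,y,z$ will denote time. The product of the values of $A$ over the first $j$ iterates of an admissible future, or over the last $j$ iterates of an admissible past, is at most $C2^{-j/B}$.

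\emph{Unstable disks.} Fix an admissible past for $x$ and any sequence of inverse branches for $w$. Composing the fiber maps along this past defines $y$ as a function of $x\in J$, and then $z$ as a function of $(x,w)\in J\times(0,1)$. These graphs are disjoint, and they form $\Gamma^u$. Along such a past, $|\partial x_{-i}/\partial x_0|\le\lambda^{1-i/B}$. Therefore
\[
|\partial y_{-j}/\partial x_0|\le C\sum_{i>j}\big(b\lambda^{-1/B}\big)^i .
\]
The inverse branches in $w$ and the forward map in $z$ are uniform contractions. So the derivatives of all four coordinates at time $-j$ with respect to $(x_0,w_0)$ are $O(\theta^j)$, for some $\theta<1$.

\emph{Stable disks.} Fix $x\in J$ with an admissible future, and a binary sequence $(e_j)$ that is not eventually constant. The equations $w_j=\phi_{y_j}(e_j+w_{j+1})$ determine $w_0\in(0,1)$ as a $C^1$ function of $y_0$. The resulting graphs over $[-3,3]\times\mathbb D$ form $\Gamma^s$. Since $|\partial y_j/\partial y_0|\le C2^{-j/B}$, the derivatives of $f_t^j$ along them are $O(\theta^j)$, after increasing $\theta<1$ if necessary.

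Solving successively for $x$, $y$, $w$ and $z$ shows that each stable disk meets each unstable disk exactly once, at an angle bounded below. The sets $\gamma^s\cap\Lambda$ are compact, because the set of admissible pasts is compact.

Let $k$ be the first positive cut. Define the sets $\Upsilon_i$ by fixing the $G$-itinerary up to $k$ and the digits $e_j$ for $j<R$, where $R=r_0+\dots+r_{k-1}\le Bk$. A word between consecutive cuts can be preceded by any admissible past and followed by any admissible future, without changing the cuts in it. This gives (G$_1$). The derivative estimates above give (G$_2$) and (G$_4$).

For (G$_3$), let $\bar m$ be the normalized measure $dx\,dw$ on $\hat\gamma\cap\Lambda$ for a fixed $\hat\gamma\in\Gamma^u$. Let $\Xi=\log E_y'(w)$, a Lipschitz function on $K$. The holonomy along stable disks preserves $x$. For fixed $x$ it conjugates two exponentially asymptotic sequences of expanding circle maps, so it is absolutely continuous, with Jacobian given by the usual infinite product. Thus, for $a\in\hat\gamma\cap\Lambda$ with base coordinate $x$,
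\[
\log J\bar F(a)=\log(G^k)'(x)+\sum_{j<R}\Xi(f_t^ja)+\sum_{j\ge0}\big(\Xi(f_t^jFa)-\Xi(f_t^j\widehat{Fa})\big),
\]
where the hat denotes projection to $\hat\gamma$ along stable disks. Take $a,a'$ in the same $\Upsilon_i$, and let $s=s(Fa,Fa')$. The first term varies by an amount exponentially small in $s$, by the distortion of $G$. The second varies by $O(\theta^s)$, by backward contraction. In the series, the terms with $j\le s/2$ vary by $O(\theta^{s-j})$, and the others have size $O(\theta^j)$. This proves (G$_3$).

By bounded distortion, the $x$-marginal of $\bar m$ is comparable to the law of $x$ given that $0$ is a cut. By Kac's formula, $\int_{\{k>n\}}k\,d\bar m$ is therefore at most a constant times the probability that $0$ lies in a gap between cuts of length greater than $n$. Lemma~\ref{lem:cuts} and $R\le Bk$ give \eqref{eq:tail} with $T(s)=(1+s)^{-p}$.

Almost every $x$ has an iterate in $J$ with an admissible future. Up to a null set, the fiber over that iterate is a union of stable disks. By absolute continuity of the holonomy, Lebesgue almost every point of $K$ is in the basin of $\mu_t:=\mu_{f_t}$. Since ergodic hyperbolic SRB measures are physical, $\mu_t$ is the only hyperbolic SRB measure of $f_t$.

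\subsection{The lower bounds}

The measure $\mu_t$ is the limit of the averaged images of Lebesgue measure. So under $\mu_t$ the coordinate $x$ has law $\nu$, and $w$ is uniform and independent of $(x,y)$. By the construction of the unstable disks, $y=0$ holds $\mu_0$-almost everywhere, and $y\ge t$ holds $\mu_t$-almost everywhere.

Choose $y_*\in(0,1)$ such that $b\tanh y\ge\min\{\sqrt b\,y,\,y_*\}$ for all $y\ge0$. If $x$ stays in $\{A=b\}$ for $n=\lceil2\log(1/t)/\log b\rceil$ iterates, then $y_n\ge y_*$. By \eqref{eq:linger} and invariance,
\begin{equation}\label{eq:lower}
\int y^2\,d\mu_t\ge c\big(\log\tfrac1t\big)^{-p},\qquad\text{whereas}\qquad\int y^2\,d\mu_0=0 .
\end{equation}

The derivative of $f_t$ is triangular in the order $(x,y,w,z)$. Its two positive Lyapunov exponents are thus $\int\log S'\,d\nu$ and $\int\Xi\,d\mu_t$. By strict concavity of the binary entropy function,
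\[
\int_0^1\log E_y'(w)\,dw=-\int_0^2\phi_y'(s)\log\phi_y'(s)\,ds\le\log2-cy^2,
\]
with equality at $y=0$. The entropy formula gives $h_{f_0}-h_{f_t}\ge c\int y^2\,d\mu_t$. Together with \eqref{eq:lower}, this proves Theorem~\ref{thm:C} with $\varphi=y^2$.

\begin{remark}\label{rem:exp}
Take $S(x)=2x$, omit the coordinate $w$, and allow any $b>2$, with $y\in[-b-1,b+1]$. Cram\'er's bound replaces the Fuk-Nagaev inequality in Lemma~\ref{lem:cuts} and gives an exponential tail. The restriction $b^B<\lambda$ is no longer needed. Indeed, the unstable disks have bounded slope by the estimate on products of $A$, and then (G$_3$) and the backward contraction in (G$_4$) follow from the properties of $G$. Now $b\tanh y\ge\min\{by/2,1\}$ for $y\ge0$, and the base stays near $0$ for $n$ iterates with probability at least $c2^{-n}$. Hence $\int y^2\,d\mu_t\ge c\,t^{\log2/\log(b/2)}$. For exponential tails, the H\"older exponent in \eqref{eq:measure} can therefore be arbitrarily small.
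\end{remark}

\end{document}
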